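\documentclass[12pt,notitlepage,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\hfill$\square$\par\bigskip}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\MA}{\mathrm{MA}}
\newcommand{\ECE}{\mathrm{ECE}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Blind Binning: Deterministic Calibrated Multiaccuracy in Polynomial Time at the Optimal Sample Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A predictor is calibrated and multiaccurate if its errors average out at each predicted value and are uncorrelated with every test in a given family $\mathcal{G}$. Lu, Noarov, and Roth (2026) determined how many examples it takes to learn a deterministic predictor with these properties. Their procedure can require exponential time, and they asked whether polynomial time is possible. We show that it is. Accuracy $\eps$ is obtained from $\widetilde{O}(A/\eps^{2}+A^{1/3}/\eps^{8/3})$ examples, where $A=\max\{1,\ln|\mathcal{G}|\}$, in time polynomial in $|\mathcal{G}|$ and $1/\eps$. The main tool is a way to sort any score into $O(K)$ bins, each labeled by its average, so that the result of any given bounded test changes by only about $K^{-3/2}$. The bins are chosen without looking at the tests.
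\end{abstract}

\tableofcontents

\section{Introduction}

A predictor assigns to each context $x$, say a patient's record, a number $p(x)$ that is meant to be the expected value of an outcome $Y$ in $[0,1]$. The true conditional expectation cannot in general be learned from a sample of moderate size. One therefore settles for a predictor that shares some of its properties.

Two such properties are standard. The first is \emph{calibration}: in the contexts where the prediction is $v$, the average outcome is $v$. It is measured by
\[
\ECE(p)=\sum_{v}\bigl|\E[\mathbf{1}\{p(X)=v\}(Y-v)]\bigr|.
\]
The second is \emph{multiaccuracy} (H\'ebert-Johnson et al.\ 2018; Kim, Ghorbani, and Zou 2019): the prediction error is uncorrelated with each member of a finite family $\mathcal{G}$ of \emph{tests} $g$ with values in $[-1,1]$. It is measured by
\[
\MA(p)=\max_{g\in\mathcal{G}}\bigl|\E[g(X)(Y-p(X))]\bigr|.
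\]
Having both is weaker than multicalibration, which asks for calibration within each test. It nevertheless suffices for many uses of multicalibration, such as omniprediction and the construction of hardcore measures; see Gopalan et al.\ (2023) and Casacuberta et al.\ (2025).

How many examples does it take to bring both errors below $\eps$? Put $A=\max\{1,\ln|\mathcal{G}|\}$. Lu, Noarov, and Roth (2026) showed that the answer depends on whether the predictor may toss coins when it is used. If it may, the answer is $A/\eps^{2}+1/\eps^{5/2}$, and there is an efficient learning procedure. If it must be a fixed function of the context, and $A=\Omega(\ln(1/\eps))$, the answer is
\begin{equation}
\frac{A}{\eps^{2}}+\frac{A^{1/3}}{\eps^{8/3}}\label{eq:rate}
\end{equation}
(both up to logarithmic factors). Their procedure for (\ref{eq:rate}), however, can take exponential time. For families of size polynomial in $1/\eps$, the best bound known in polynomial time is $\widetilde{O}(1/\eps^{3})$, which is the cost of full multicalibration (Noarov and Roth 2026; Collina et al.\ 2026). This leaves the following problem, posed in Section 8 of Lu, Noarov, and Roth (2026).

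\begin{quote}
\underline{\emph{Question}}\emph{: Can a deterministic predictor be learned at the rate (\ref{eq:rate}) in polynomial time?}
\end{quote}

To see where the difficulty lies, suppose that we already have a real-valued \emph{score} that is multiaccurate. Calibrating $K$ distinct values costs about $K/\eps^{2}$ examples, and so we would like to sort the contexts into few bins and predict the average score of each bin. But averaging changes the results of the tests. We call this change the \emph{distortion}.

\begin{figure}[htbp]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c||c|c|c|c|c||c}
\textbf{Context} & 1 & 2 & 3 & 4 & 5 & \textbf{Distortion}\\ \hline\hline
\textbf{Score} & $0.1$ & $0.3$ & $0.5$ & $0.7$ & $0.9$ & \\ \hline
\textbf{Test} & $-1$ & $+1$ & $-1$ & $+1$ & $-1$ & \\ \hline\hline
\textbf{B1} & $0.2$ & $0.2$ & $0.6$ & $0.6$ & $0.9$ & $+0.08$\\ \hline
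\textbf{B2} & $0.1$ & $0.4$ & $0.4$ & $0.8$ & $0.8$ & $-0.08$\\ \hline
\textbf{B3} & $0.2$ & $0.2$ & $0.5$ & $0.8$ & $0.8$ & $0$\\ \hline
\end{tabular}
\caption{Three ways to sort five equally likely contexts into three bins}\label{fig:example}
\end{figure}

Figure \ref{fig:example} gives an example. Each bin contributes its mass times the covariance of the test and the score within it. In B1 both nontrivial bins contribute positively, in B2 both contribute negatively, and in B3 the two contributions cancel. With $K$ such bins, each contributing about $\pm1/K^{2}$, the distortion is of order $1/K$ when the signs agree. It is of order $1/K^{3/2}$ when they behave like fair coin tosses. The first case forces $K\approx1/\eps$, and thus $1/\eps^{3}$ examples. The second allows $K\approx1/\eps^{2/3}$, and thus $1/\eps^{8/3}$ examples. What we need, then, is to make the contributions cancel for all the tests at once, however irregular the scores and their masses may be.

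Lu, Noarov, and Roth do this by letting the tests define the bins. They sample tests from a mixture, add a multiple of the score to the average of the sampled tests, and round the sum to a grid. The mixture is obtained from a fixed point argument, and the score has to be trained in advance against the bins generated by every possible tuple of tests. We use bins of a different kind, and obtain the following.

\begin{quote}
\underline{\emph{Result}}\emph{: The rate (\ref{eq:rate}) is attained in polynomial time, and the bins can be chosen without looking at the tests.}
\end{quote}

The bins are formed one at a time, each an interval of the scores not yet used. For any single test, there is always an interval of the right mass whose covariance is so small that it makes up for its own variance (Proposition \ref{p:one-test} in Section \ref{s:one-bin}). By the minimax theorem, one lottery over intervals then works for all bounded tests together (Proposition \ref{p:all-tests}). Drawing from such lotteries repeatedly yields our first result: $O(K)$ bins with distortion of order $K^{-3/2}$ (Theorem \ref{th:binning} in Section \ref{s:binning}). We call this \emph{blind binning}. The lotteries are drawn once, during training, and the final predictor is a fixed function.

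Bins formed in this way are separated by only $O(K)$ cut points. It therefore suffices to train the score against sign patterns with $O(K)$ changes, and these can be handled by dynamic programming (Theorem \ref{th:score} in Section \ref{s:score}). Combining the two steps answers the question (Theorem \ref{th:main} in Section \ref{s:main}).

Several ingredients come from earlier work. The plan of learning a score and then averaging it over bins is that of Lu, Noarov, and Roth (2026), and so is the device of adding a multiple of the score to a test in order to gain a variance term. Making a score deterministic by confining it to confidence intervals and then fixing its random seeds is due to Noarov and Roth (2026). Pooling adjacent violators goes back to Ayer et al.\ (1955). The use of a finite minimax problem where a fixed point would be hard to compute follows Foster and Hart (2021, 2023).

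In sum, requiring polynomial time does not raise the sample size (\ref{eq:rate}) by more than logarithmic factors. The new step is the binning theorem, which concerns only a distribution on the line.

\section{The Setup}\label{s:setup}

Let $(X,Y)$ have an unknown distribution on $\mathcal{X}\times[0,1]$, and let $\mathcal{G}$ be a nonempty finite family of measurable tests $g:\mathcal{X}\rightarrow[-1,1]$. A \emph{deterministic predictor} is a measurable function $p:\mathcal{X}\rightarrow[0,1]$; ours will have finitely many values. The errors $\ECE(p)$ and $\MA(p)$ are as in the Introduction.

\subsection{Learning Procedures}\label{sus:learning}

A \emph{learning procedure} is given $\eps,\delta\in(0,1/2)$ and independent copies of $(X,Y)$, called \emph{examples}. It may toss coins, and it outputs a description of a deterministic predictor. It runs in \emph{polynomial time} if both the training and the later evaluation of $p(x)$ take time polynomial in $|\mathcal{G}|$, $1/\eps$, and $\ln(1/\delta)$.\footnote{Evaluating a test, an elementary operation on real numbers (including $\exp$, $\ln$, and roots), and a draw from an explicit finite distribution each count as one step. The linear programs that we solve have rational data of polynomial bit length.}

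We may assume that $\mathcal{X}$ is finite. Indeed, round each $g(x)$ toward zero to a multiple of $1/\lceil4/\eps\rceil$, and replace $x$ by the vector of rounded test values. A predictor defined on these vectors is also a predictor on the original space. Its calibration error is the same, and its multiaccuracy error is larger by at most $\eps/4$. From now on, therefore,
\[
\mathcal{X}\subseteq\{0,1\}^{d}\quad\text{with}\quad d=O(|\mathcal{G}|\ln(1/\eps)),
\]
and our target is an error of $3\eps/4$. We write $m_{x}:=\Prob[X=x]$ and $\mu_{x}:=\E[Y\mid X=x]$, ignoring contexts with $m_{x}=0$ in the analysis.

\subsection{Bins and Distortion}\label{sus:bins}

Consider points $0\leq s_{1}<\dots<s_{R}\leq1$ with positive masses $m_{1},\dots,m_{R}$. For a nonempty set $I$ of indices put $m(I):=\sum_{i\in I}m_{i}$. Let $\E_{I}$ and $\Cov_{I}$ denote expectation and covariance under the probabilities $m_{i}/m(I)$, and let $\bar{s}_{I}$ and $\sigma_{I}$ denote the mean and the standard deviation of $s$ under them. An \emph{interval} is a nonempty set of consecutive points.

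A \emph{binning} $\mathcal{B}$ is a partition of $\{1,\dots,R\}$ into nonempty sets, called \emph{bins}. A \emph{cut} is an index $i<R$ such that $i$ and $i+1$ lie in different bins. The \emph{distortion} of $f\in[-1,1]^{R}$ is
\begin{equation}
\Delta_{\mathcal{B}}(f):=\sum_{I\in\mathcal{B}}\sum_{i\in I}m_{i}f_{i}(s_{i}-\bar{s}_{I})=\sum_{I\in\mathcal{B}}m(I)\,\Cov_{I}(f,s).\label{eq:distortion}
\end{equation}
By the Cauchy--Schwarz inequality,
\begin{equation}
|\Cov_{I}(f,s)|\leq\sigma_{I}.\label{eq:cs}
\end{equation}

\section{Choosing One Bin}\label{s:one-bin}

Throughout this section the points have total mass $M$, and $\ell>0$ and $\lambda$ are parameters such that
\begin{equation}
M\geq2\ell,\qquad\max_{i}m_{i}<\ell,\qquad\lambda\geq2.\label{eq:standing}
\end{equation}
Call an interval $I$ \emph{admissible} if
\begin{equation}
\ell\leq m(I)<2\ell\qquad\text{and}\qquad\sigma_{I}\leq\frac{1}{\lambda}+\frac{3\ell}{M}.\label{eq:admissible}
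\end{equation}

\begin{proposition}\label{p:one-test}
For every $f\in[-1,1]^{R}$ there is an admissible interval $I$ such that
\begin{equation}
\Cov_{I}(f,s)+\lambda\sigma_{I}^{2}\leq8\lambda\left(\frac{\ell}{M}\right)^{2}.\label{eq:one-test}
\end{equation}
\end{proposition}

Thus, an interval with a large variance is acceptable only when its covariance with $f$ is correspondingly negative.

The proof uses a familiar property of isotonic regression. Given $h\in\mathbb{R}^{R}$, call an interval $B$ \emph{pooled} if $\E_{B'}[h]\geq\E_{B}[h]$ for every initial segment $B'$ of $B$. Equivalently, $\E_{B''}[h]\leq\E_{B}[h]$ for every final segment $B''$ of $B$.

\begin{lemma}\label{l:pool}
\emph{(i)} If $B$ is pooled then $\Cov_{B}(h,s)\leq0$.

\emph{(ii)} If $B_{1}$ and $B_{2}$ are adjacent pooled intervals, with $B_{1}$ on the left and $\E_{B_{1}}[h]>\E_{B_{2}}[h]$, then $B_{1}\cup B_{2}$ is pooled.
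\end{lemma}

\begin{proof}
(i) Number the points of $B$ as $1,\dots,r$, and put $P_{j}:=\sum_{i\leq j}m_{i}(h_{i}-\E_{B}[h])$. Then $P_{j}\geq0$ and $P_{r}=0$. Summation by parts gives
\[
m(B)\,\Cov_{B}(h,s)=-\sum_{j<r}P_{j}(s_{j+1}-s_{j})\leq0.
\]

(ii) Let $c$ be the average of $h$ on the union, so that $\E_{B_{1}}[h]\geq c\geq\E_{B_{2}}[h]$. An initial segment contained in $B_{1}$ has average at least $\E_{B_{1}}[h]\geq c$. Any other proper initial segment is the complement of a final segment of $B_{2}$. That final segment has average at most $\E_{B_{2}}[h]\leq c$, and so its complement has average at least $c$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:one-test}]
Put $h:=f+\lambda s$. The left-hand side of (\ref{eq:one-test}) is $\Cov_{I}(h,s)$, and the values of $h$ lie in an interval of length $2+\lambda\leq2\lambda$.

Start with every point as a separate block. As long as two adjacent blocks have averages of $h$ in strictly decreasing order, merge them; but stop as soon as some block has mass at least $\ell$. By Lemma \ref{l:pool} (ii), all blocks are pooled at all times. There are two cases.

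Suppose first that some block $I$ reaches mass $\ell$. It is the union of two blocks of mass less than $\ell$, and so $m(I)<2\ell$. Lemma \ref{l:pool} (i) gives $\Cov_{I}(h,s)\leq0$, and (\ref{eq:one-test}) holds.

Suppose instead that the process ends with all blocks of mass less than $\ell$. Let $h^{\ast}_{i}$ be the average of $h$ on the block containing $i$; then $h^{\ast}$ is nondecreasing. Going from left to right, collect consecutive blocks into groups, closing a group as soon as its mass reaches $\ell$. This gives intervals $I_{1},\dots,I_{N}$ with masses in $[\ell,2\ell)$, and a remainder of mass less than $\ell$. Therefore
\[
N>\frac{M-\ell}{2\ell}\geq\frac{M}{4\ell}.
\]
Let $\alpha_{j}$ and $\beta_{j}$ be the differences between the largest and smallest values on $I_{j}$ of $h^{\ast}$ and of $s$, respectively. Both sequences are monotone, and so $\sum_{j}\alpha_{j}\leq2\lambda$ and $\sum_{j}\beta_{j}\leq1$. Hence $\sum_{j}\sqrt{\alpha_{j}\beta_{j}}\leq\sqrt{2\lambda}$, and some $I=I_{j}$ has $\alpha_{j}\beta_{j}\leq2\lambda/N^{2}$.

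Now $h-h^{\ast}$ has mean zero on each block, and so $\Cov_{I}(h-h^{\ast},s)$ is a weighted average of the covariances $\Cov_{B}(h,s)$ over the blocks $B\subseteq I$. It is thus nonpositive, which gives
\[
\Cov_{I}(h,s)\leq\Cov_{I}(h^{\ast},s)\leq\frac{\alpha_{j}\beta_{j}}{4}\leq\frac{\lambda}{2N^{2}}\leq8\lambda\left(\frac{\ell}{M}\right)^{2}.
\]

It remains, in both cases, to bound $\sigma_{I}$. By (\ref{eq:cs}) and (\ref{eq:one-test}) we have $\sigma_{I}(\sigma_{I}-1/\lambda)\leq8(\ell/M)^{2}$. This rules out $\sigma_{I}>1/\lambda+3\ell/M$.
\end{proof}

The set of admissible intervals does not depend on $f$, and the left-hand side of (\ref{eq:one-test}) is affine in $f$. We can therefore choose the interval before $f$ is known.

\begin{proposition}\label{p:all-tests}
There is a probability distribution $\nu$ on the admissible intervals such that
\begin{equation}
\E_{I\sim\nu}\Bigl[m(I)\bigl(\Cov_{I}(f,s)+\lambda\sigma_{I}^{2}\bigr)\Bigr]\leq\frac{16\lambda\ell^{3}}{M^{2}}\quad\text{for all }f\in[-1,1]^{R}.\label{eq:all-tests}
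\end{equation}
Moreover, $\nu$ can be found by a linear program of size polynomial in $R$.
\end{proposition}

\begin{proof}
Consider the finite zero-sum game in which the maximizer chooses $f\in\{-1,1\}^{R}$, the minimizer chooses an admissible $I$, and the payoff is the expression in square brackets. A mixed strategy of the maximizer is equivalent to its mean, a point of $[-1,1]^{R}$. By Proposition \ref{p:one-test} and $m(I)<2\ell$, it has a reply with payoff at most $16\lambda\ell^{3}/M^{2}$. The minimax theorem (von Neumann 1928) now yields $\nu$.

For a given $\nu$, the maximum over $f$ of the left-hand side of (\ref{eq:all-tests}) equals
\[
\sum_{i=1}^{R}m_{i}\Bigl|\sum_{I\ni i}\nu(I)(s_{i}-\bar{s}_{I})\Bigr|+\lambda\sum_{I}\nu(I)\,m(I)\,\sigma_{I}^{2}.
\]
There are at most $R^{2}$ intervals. Minimizing this expression over $\nu$ is a linear program, with one additional variable for each absolute value.
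\end{proof}

\section{Blind Binning}\label{s:binning}

We now remove bins one after another. Each bin is an interval of the points that remain, and so it may enclose bins that were removed earlier.

\begin{theorem}\label{th:binning}
Let $K\geq2$ be an integer, let $1\leq L\leq K$, and let the masses $m_{1},\dots,m_{R}$ add up to $1$. There is a randomized procedure that is given only $K$, $L$, the points, and their masses, and outputs a binning $\mathcal{B}$ with at most $3K+1$ bins and at most $6K$ cuts, such that
\[
\Prob\left[\Delta_{\mathcal{B}}(f)>\frac{112\sqrt{L}}{K^{3/2}}\right]\leq e^{-L}
\]
for every $f\in[-1,1]^{R}$. For rational data it runs in time polynomial in $K$ and the length of the input.
\end{theorem}

\begin{proof}
Put $\lambda:=\lceil\sqrt{KL}\rceil$, so that $2\leq\lambda\leq K$ and $\lambda\leq2\sqrt{KL}$. As long as some points remain, let $M$ be their total mass, put
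\[
\ell:=\frac{M^{2/3}}{K},
\]
and remove one bin by the first of the following rules that applies:
\begin{itemize}
\item[(1)] If $M<2\ell$, the bin consists of all the remaining points.
\item[(2)] If some remaining point has mass at least $\ell$, the bin is the first such point.
\item[(3)] Otherwise the remaining points satisfy (\ref{eq:standing}), and the bin is drawn from the distribution $\nu$ that Proposition \ref{p:all-tests} gives for them.
\end{itemize}
Call a step of type (2) or (3) \emph{regular}. A regular step removes mass at least $\ell$. By concavity it lowers $M^{1/3}$ by at least $\ell/(3M^{2/3})=1/(3K)$, and so there are at most $3K$ regular steps. Together with at most one step of type (1), this bounds the number of bins and the running time.\footnote{The tests in (\ref{eq:admissible}) and in rules (1) and (2) compare algebraic numbers of bounded degree, and can be decided exactly in polynomial time.}

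Next, let $i$ be a cut, and consider the step at which the first of $i$ and $i+1$ is removed. This step is regular, since the other point stays. The two points are adjacent at that time, and so the removed one is an endpoint of the removed interval, on the side that faces the other. A regular step thus accounts for at most two cuts, and there are at most $6K$ cuts in all.

Now fix $f$. Let $Z_{t}:=m(I)\Cov_{I}(f,s)$, where $I$ is the bin removed in the $t$-th regular step, and let $Z_{t}:=0$ if there is no such step. Put $\eta:=\lambda K/8$. We claim that
\begin{equation}
\E_{t-1}\bigl[e^{\eta Z_{t}}\bigr]\leq\exp\left(\frac{16\eta\lambda}{K^{3}}\right),\label{eq:one-step}
\end{equation}
where $\E_{t-1}$ is conditional on the earlier steps. Only a step of type (3) needs to be checked, because $Z_{t}=0$ otherwise. For such a step, (\ref{eq:cs}) and (\ref{eq:admissible}) give
\[
\eta|Z_{t}|\leq\frac{\lambda K}{8}\cdot2\ell\left(\frac{1}{\lambda}+\frac{3\ell}{M}\right)=\frac{M^{2/3}}{4}+\frac{3\lambda M^{1/3}}{4K}\leq1.
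\]
Also, since $m(I)\leq2/K$,
\[
\eta Z_{t}^{2}\leq\eta\,m(I)^{2}\sigma_{I}^{2}\leq\lambda\,m(I)\sigma_{I}^{2}.
\]
The inequality $e^{z}\leq1+z+z^{2}$ for $|z|\leq1$ therefore yields
\begin{equation}
e^{\eta Z_{t}}\leq1+\eta\,m(I)\bigl(\Cov_{I}(f,s)+\lambda\sigma_{I}^{2}\bigr).\label{eq:pointwise}
\end{equation}
Take expectations, and apply (\ref{eq:all-tests}) to the restriction of $f$ to the remaining points. Since $\ell^{3}/M^{2}=1/K^{3}$, this proves (\ref{eq:one-step}).

Applying (\ref{eq:one-step}) for $t=3K,\dots,1$ gives $\E[\exp(\eta\sum_{t}Z_{t})]\leq\exp(48\eta\lambda/K^{2})$. By Markov's inequality, with probability at least $1-e^{-L}$ we have
\[
\sum_{t=1}^{3K}Z_{t}\leq\frac{48\lambda}{K^{2}}+\frac{8L}{\lambda K}\leq\frac{104\sqrt{L}}{K^{3/2}}.
\]
Finally, rule (1) applies only when $M<8/K^{3}$, and so its bin adds at most $8/K^{3}$ to (\ref{eq:distortion}).
\end{proof}

The variance term in Proposition \ref{p:one-test} is what makes this work. We have no bound of order $1/K$ on the spread of an individual bin, and a wide bin adds a large random term to the distortion. Inequality (\ref{eq:pointwise}) shows that the cost of this randomness is covered by the term $\lambda\sigma_{I}^{2}$.

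\bigskip
\noindent\textbf{Remarks.} \emph{(a)} The exponent $3/2$ cannot be improved by any procedure that does not see $f$; see Appendix \ref{a:exponent}.

\emph{(b)} When a list of at most $e^{L}$ vectors $f$ is given in advance, neither coins nor linear programs are needed. In a step of type (3), average the vectors with weights proportional to $\exp(\eta\sum_{\tau<t}Z_{\tau})$, and use the interval that Proposition \ref{p:one-test} gives for the average. By (\ref{eq:pointwise}), the sum of the unnormalized weights grows by at most the factor in (\ref{eq:one-step}). The distortion bound then holds for the whole list with certainty.

\section{A Deterministic Score}\label{s:score}

The bins will be chosen after the score, and so the score must be accurate on every binning that might arise. By Theorem \ref{th:binning}, only binnings with few cuts need to be considered.

Fix integers $n\geq2$ and $J\geq1$, and let $\Gamma:=\{0,1/n,\dots,1\}$. A \emph{score} is a function $S:\mathcal{X}\rightarrow\Gamma$. Let $\mathcal{H}$ be the set of functions $h:\Gamma\rightarrow\{-1,1\}$ with at most $J$ sign changes. Let $\Phi$ be the list of the following functions of $(x,s)$: the functions $g(x)$ and $-g(x)$ for $g\in\mathcal{G}$, and the functions $h(s)$ for $h\in\mathcal{H}$. Then
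\[
|\Phi|\leq F:=2|\mathcal{G}|+2(n+1)^{J}.
\]

\begin{theorem}\label{th:score}
Let $\Lambda:=\ln(12n/\delta)$, and let $q\geq\ln(16F/\delta)$ be an even integer. From $2n$ examples one can learn a score $S$ such that, with probability at least $1-\delta/2$,
\[
\E\bigl[\phi(X,S(X))\,(Y-S(X))\bigr]\leq38\sqrt{\frac{q\Lambda}{n}}\quad\text{for all }\phi\in\Phi.
\]
Learning and evaluating $S$ take time polynomial in $n$, $J$, $q$, $d$, $|\mathcal{G}|$, and $\ln(1/\delta)$.
\end{theorem}

The construction follows that of Noarov and Roth (2026) for a finite list of tests. We give it in full because our list is exponentially long. We also use a hash function in place of their partition of the contexts into cells.

\bigskip
\begin{proof}
\emph{Step 1: confidence intervals.} The first $n$ examples yield, for every context $x$, an interval $[a_{x},b_{x}]$ with endpoints in $\Gamma$. With probability at least $1-\delta/4$,
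\begin{equation}
\mu_{x}\in[a_{x},b_{x}]\ \text{ for all }x,\qquad\text{and}\qquad\sum_{x}m_{x}^{2}(b_{x}-a_{x})^{2}\leq\frac{128\Lambda}{n};\label{eq:confidence}
\end{equation}
see Lemma \ref{l:confidence} in Appendix \ref{a:confidence}. Fix a first sample for which (\ref{eq:confidence}) holds.

\emph{Step 2: a randomized score.} Let $(X_{t},Y_{t})$, for $t=1,\dots,n$, be the next $n$ examples, and put $\beta:=\sqrt{q/n}$. We define recursively a distribution $w_{t}$ on $\Phi$, distributions $Q_{t}(\cdot\mid x)$ on $\Gamma\cap[a_{x},b_{x}]$, and gains $u_{t}(\phi)\in[-1,1]$. First, let
\[
w_{t}(\phi)\propto\exp\Bigl(\beta\sum_{\tau<t}u_{\tau}(\phi)\Bigr)\qquad\text{and}\qquad\psi_{t}(x,s):=\sum_{\phi\in\Phi}w_{t}(\phi)\,\phi(x,s).
\]
The distribution $Q_{t}(\cdot\mid x)$ is given by the usual hedging rule (Foster 1999; Foster and Hart 2021). If $\psi_{t}(x,a_{x})\leq0$, it puts all its mass on $a_{x}$. Otherwise, if $\psi_{t}(x,b_{x})\geq0$, it puts all its mass on $b_{x}$. In the remaining case, take the first grid point $s'\in[a_{x},b_{x})$ with $\psi_{t}(x,s')>0\geq\psi_{t}(x,s'+1/n)$, and mix $s'$ and $s'+1/n$ so that the mean of $\psi_{t}(x,\cdot)$ is zero. In every case
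\begin{equation}
\sum_{s}Q_{t}(s\mid x)\,\psi_{t}(x,s)\,(\mu_{x}-s)\leq\frac{1}{n}.\label{eq:hedge}
\end{equation}
Indeed, in the first two cases the left-hand side is nonpositive by (\ref{eq:confidence}), and in the third it does not change when $\mu_{x}$ is replaced by $s'$. Finally, let
\[
u_{t}(\phi):=\sum_{s}Q_{t}(s\mid X_{t})\,\phi(X_{t},s)\,(Y_{t}-s).
\]
Appendix \ref{a:weights} shows how to compute $\psi_{t}$ without listing $\mathcal{H}$.

The regret bound for exponential weights with gains in $[-1,1]$ (Cesa-Bianchi and Lugosi 2006, Theorem 2.2, rescaled) says that for every $\phi$,
\[
\sum_{t}u_{t}(\phi)-\sum_{t}w_{t}\cdot u_{t}\leq\frac{\ln|\Phi|}{\beta}+\frac{\beta n}{2}\leq\frac{3}{2}\sqrt{qn}.
\]
Let $\bar{u}_{t}$ be the expectation of $u_{t}$ given the earlier examples. By (\ref{eq:hedge}) we have $w_{t}\cdot\bar{u}_{t}\leq1/n$. By the Azuma--Hoeffding inequality, each of the sums
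\[
\sum_{t}\bigl(\bar{u}_{t}(\phi)-u_{t}(\phi)\bigr)\qquad\text{and}\qquad\sum_{t}w_{t}\cdot(u_{t}-\bar{u}_{t})
\]
exceeds $\sqrt{2qn}$ with probability at most $e^{-q}$. Put $Q:=(1/n)\sum_{t}Q_{t}$. Except with probability $(F+1)e^{-q}$, we get for every $\phi$
\begin{equation}
\sum_{x}m_{x}\sum_{s}Q(s\mid x)\,\phi(x,s)\,(\mu_{x}-s)=\frac{1}{n}\sum_{t}\bar{u}_{t}(\phi)\leq6\sqrt{\frac{q}{n}}.\label{eq:randomized}
\end{equation}
Fix a second sample for which this holds.

\emph{Step 3: fixing the coins.} Pad the contexts with zeros so that $2^{d}\geq n(n+1)$, and view them as elements of the field of order $2^{d}$.\footnote{One may pad to $d=2\cdot3^{j}$, for which $z^{d}+z^{d/2}+1$ is irreducible over the field of two elements.} Draw and store a uniformly random polynomial of degree less than $q$ over this field. Let $U(x)\in[0,1)$ be its value at $x$, read as a binary fraction. The values of $U$ at any $q$ distinct contexts are independent and uniform on the multiples of $2^{-d}$. Define
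\[
S(x):=\min\{s\in\Gamma:Q([0,s]\mid x)>U(x)\}.
\]
Then $S(x)\in[a_{x},b_{x}]$, and $\Prob[S(x)=s]$ is within $2^{-d}$ of $Q(s\mid x)$ for each $s$.

The quantity that we need to bound is
\[
W_{\phi}:=\sum_{x}m_{x}\,\phi(x,S(x))\,(\mu_{x}-S(x)).
\]
Its expectation over the polynomial is within $(n+1)2^{-d}\leq1/n$ of the left-hand side of (\ref{eq:randomized}). Its terms are $q$-wise independent, and the term of $x$ is at most $m_{x}(b_{x}-a_{x})$ in absolute value. By (\ref{eq:confidence}) and Lemma \ref{l:moments} in Appendix \ref{a:moments}, except with probability $2e^{-q}$ we have
\[
W_{\phi}\leq6\sqrt{\frac{q}{n}}+\frac{1}{n}+e\sqrt{\frac{128q\Lambda}{n}}\leq38\sqrt{\frac{q\Lambda}{n}}.
\]
Taking a union bound over $\phi$, the total probability of failure is at most $\delta/4+(3F+1)e^{-q}\leq\delta/2$.

To evaluate $S(x)$ one needs only the first sample, the functions $\psi_{1},\dots,\psi_{n}$, and the stored polynomial.
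\end{proof}

\section{Learning in Polynomial Time}\label{s:main}

We can now answer the question of the Introduction.

\begin{theorem}\label{th:main}
Let $\eps,\delta\in(0,1/2)$, and put
\[
L:=\ln\frac{8|\mathcal{G}|}{\delta}\qquad\text{and}\qquad K:=\left\lceil L+\frac{59L^{1/3}}{\eps^{2/3}}\right\rceil.
\]
There is a polynomial-time learning procedure that uses
\[
O\left(\left(\frac{L}{\eps^{2}}+\frac{L^{1/3}}{\eps^{8/3}}\right)\ln\frac{K}{\eps}\,\ln\frac{K}{\eps\delta}\right)
\]
examples and outputs a deterministic predictor $p$ with at most $3K+1$ values, such that for every distribution of $(X,Y)$, with probability at least $1-\delta$,
\[
\MA(p)\leq\eps\qquad\text{and}\qquad\ECE(p)\leq\eps.
\]
\end{theorem}

\begin{proof}
Put $J:=6K$ and
\[
n:=\left\lceil\frac{CK}{\eps^{2}}\ln\frac{K}{\eps}\,\ln\frac{K}{\eps\delta}\right\rceil,
\]
where $C$ is an absolute constant. Let $q$ be the least even integer that is at least $\ln(16F(n+1)^{2J+1}/\delta)$. Since $L\leq K$, we have $q=O(K\ln n)$. For $C$ large enough, and by the choice of $K$,
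\begin{equation}
41\sqrt{\frac{q\Lambda}{n}}\leq\frac{\eps}{2}\qquad\text{and}\qquad\frac{112\sqrt{L}}{K^{3/2}}\leq\frac{\eps}{4}.\label{eq:parameters}
\end{equation}

Learn a score $S$ from $2n$ examples by Theorem \ref{th:score}. Then take $n$ more examples, of which only the contexts are used, and let $\widehat{\E}$ denote the average over them. Let $s_{1}<\dots<s_{R}$ be the distinct scores in this third sample, and let $m_{1},\dots,m_{R}$ be their relative frequencies. Apply Theorem \ref{th:binning} to obtain a binning $\mathcal{B}$.

For $i$ in a bin $I$, let $\pi(s_{i})$ be $\bar{s}_{I}$ rounded down to $\Gamma$. Extend $\pi$ to $\Gamma$ by making it constant on each $[s_{i},s_{i+1})$, on $[0,s_{1}]$, and on $[s_{R},1]$. The output is
\[
p(x):=\pi(S(x)).
\]
It has at most $3K+1$ values, and all the steps take polynomial time.

For $\phi\in\Phi$ write $\phi_{S}:=\phi(X,S(X))$, and abbreviate $S(X)$ and $p(X)$ to $S$ and $p$. Then
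\begin{equation}
\E[\phi_{S}(Y-p)]=\E[\phi_{S}(Y-S)]+(\E-\widehat{\E})[\phi_{S}(S-p)]+\widehat{\E}[\phi_{S}(S-p)].\label{eq:three-terms}
\end{equation}
Except with probability $\delta/2$, the first term is at most $38\sqrt{q\Lambda/n}$ for all $\phi$.

For the second term, note that $\pi$ changes its value at most $J$ times along $\Gamma$. There are at most $(n+1)^{2J+1}$ such maps from $\Gamma$ to $\Gamma$. The third sample is independent of $S$. Apply Hoeffding's inequality to each of these maps and each $\phi$. Except with probability $F(n+1)^{2J+1}e^{-q}\leq\delta/16$, the second term is at most $\sqrt{2q/n}$ for all $\phi$ and all the maps, including the one that was chosen.

The third term is bounded separately for the two errors.

\emph{Multiaccuracy.} Let $\phi=\pm g$, and let $f_{i}$ be the average of $\phi$ over the contexts of the third sample whose score is $s_{i}$. The vector $f$ is determined before $\mathcal{B}$ is drawn, and the third term is at most $\Delta_{\mathcal{B}}(f)+1/n$. By Theorem \ref{th:binning} and (\ref{eq:parameters}), it is at most $\eps/4+1/n$ for all these $\phi$, except with probability $2|\mathcal{G}|e^{-L}=\delta/4$.

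\emph{Calibration.} Let $\chi(v)\in\{-1,1\}$ be the sign of $\E[\mathbf{1}\{p=v\}(Y-v)]$, and let $h:=\chi\circ\pi$. Then $\ECE(p)=\E[h(S)(Y-p)]$. The function $h$ changes sign only where $\pi$ changes value, and so $h\in\mathcal{H}$. Moreover, $h$ is constant on each bin, and so its distortion is zero. The third term for $\phi=h$ is thus at most $1/n$.

Altogether, with probability at least $1-\delta$, (\ref{eq:three-terms}) and (\ref{eq:parameters}) show that both errors are at most
\[
38\sqrt{\frac{q\Lambda}{n}}+\sqrt{\frac{2q}{n}}+\frac{1}{n}+\frac{\eps}{4}\leq\frac{3\eps}{4}.
\]
This is the target set in Section \ref{sus:learning}.
\end{proof}

\noindent\textbf{Remarks.} \emph{(a)} For constant $\delta$ the sample size is (\ref{eq:rate}) up to logarithmic factors. Lu, Noarov, and Roth (2026) prove the following lower bounds, with no restriction on running time. There are families of tests for which every procedure needs $\Omega(A/\eps^{2})$ examples. When $\ln(1/\eps)\lesssim A\lesssim1/\eps$, there are families with $\ln|\mathcal{G}|=\Theta(A)$ for which every procedure with a deterministic output needs $\Omega(A^{1/3}/\eps^{8/3})$ examples. For $A\gtrsim1/\eps$ the first term of (\ref{eq:rate}) dominates. Theorem \ref{th:main} is therefore optimal up to logarithmic factors whenever $A=\Omega(\ln(1/\eps))$. It holds for smaller families too, but we make no claim of optimality for them.

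\emph{(b)} When $|\mathcal{G}|$ is polynomial in $1/\eps$, the procedure uses $\widetilde{O}(1/\eps^{8/3})$ examples and time polynomial in $1/\eps$, and the predictor has $\widetilde{O}(1/\eps^{2/3})$ values.

\emph{(c)} The running time is polynomial in $|\mathcal{G}|$, not in $\ln|\mathcal{G}|$. The tests themselves are used only in learning and evaluating the score. The map $\pi$ is computed from the scores of an unlabeled sample and the numbers $K$ and $L$.

\appendix
\section{Appendix}

We collect here three standard facts used in Section \ref{s:score}, and the lower bound mentioned in Section \ref{s:binning}.

\subsection{Confidence Intervals}\label{a:confidence}

Suppose that $x$ appears $n_{x}$ times among the first $n$ examples. If $n_{x}\geq1$, let $\bar{y}_{x}$ be its average outcome, and put $\rho_{x}:=\min\{1,\sqrt{\Lambda/n_{x}}\}$. If $n_{x}=0$, put $\bar{y}_{x}:=0$ and $\rho_{x}:=1$. Let $[a_{x},b_{x}]$ be the smallest interval with endpoints in $\Gamma$ that contains $[\bar{y}_{x}-\rho_{x},\bar{y}_{x}+\rho_{x}]\cap[0,1]$.

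\begin{lemma}\label{l:confidence}
These intervals satisfy (\ref{eq:confidence}) with probability at least $1-\delta/4$.
\end{lemma}

\begin{proof}
If $\rho_{x}=1$ then the interval is $[0,1]$. At most $n$ contexts have $\rho_{x}<1$. Given the sampled contexts, Hoeffding's inequality shows that each of them has $|\bar{y}_{x}-\mu_{x}|>\rho_{x}$ with probability at most $2e^{-2\Lambda}$.

Next, at most $n$ contexts have $m_{x}\geq8\Lambda/n$. By the Chernoff bound, each of them has $n_{x}<nm_{x}/2$ with probability at most $e^{-nm_{x}/8}\leq e^{-\Lambda}$. The probability that any of these events occurs is thus at most $3ne^{-\Lambda}=\delta/4$.

When none occurs, $m_{x}\rho_{x}^{2}\leq8\Lambda/n$ for every $x$. Since $\rho_{x}\geq1/n$, we have $b_{x}-a_{x}\leq2\rho_{x}+2/n\leq4\rho_{x}$. Hence $m_{x}^{2}(b_{x}-a_{x})^{2}\leq128\,m_{x}\Lambda/n$, and we sum over $x$.
\end{proof}

\subsection{Limited Independence}\label{a:moments}

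The following is the moment argument of Bellare and Rompel (1994), with unequal ranges.

\begin{lemma}\label{l:moments}
Let $q\geq2$ be even, and let $W$ be a finite sum of $q$-wise independent random variables $W_{x}$ with $|W_{x}|\leq c_{x}$. If $c>0$ and $\sum_{x}c_{x}^{2}\leq c^{2}$, then
\[
\Prob\bigl[\,|W-\E[W]|\geq e\,c\sqrt{q}\,\bigr]\leq2e^{-q}.
\]
\end{lemma}

\begin{proof}
Each term in the expansion of $(W-\E[W])^{q}$ involves at most $q$ variables. The $q$-th central moment is therefore the same as under full independence. In that case Hoeffding's inequality gives $\Prob[|W-\E[W]|\geq z]\leq2e^{-z^{2}/(2c^{2})}$, and integration gives
\[
\E\bigl[(W-\E[W])^{q}\bigr]\leq2\,(q/2)!\,(2c^{2})^{q/2}\leq2\,(qc^{2})^{q/2}.
\]
Now apply Markov's inequality.
\end{proof}

\subsection{Computing the Weights}\label{a:weights}

The unnormalized weights of the tests $\pm g$ are stored explicitly. The unnormalized weight of $h\in\mathcal{H}$ at time $t$ is
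\[
\prod_{s\in\Gamma}\exp\bigl(\beta\,h(s)\,r_{t}(s)\bigr),\qquad\text{where}\quad r_{t}(s):=\sum_{\tau<t}Q_{\tau}(s\mid X_{\tau})\,(Y_{\tau}-s).
\]
Sums of such products can be computed by dynamic programming, as for switching experts (Herbster and Warmuth 1998). Form a layered graph with nodes $(s,\xi,j)$, where $s\in\Gamma$, $\xi\in\{-1,1\}$, and $0\leq j\leq J$. Join $(s,\xi,j)$ to $(s+1/n,\xi,j)$ and, if $j<J$, to $(s+1/n,-\xi,j+1)$. Give the node $(s,\xi,j)$ the weight $\exp(\beta\,\xi\,r_{t}(s))$.

The members of $\mathcal{H}$ correspond one-to-one to the paths from $(0,\pm1,0)$ to the last layer, and the weight of $h$ is the product of the weights along its path. One forward pass and one backward pass give the total weight of the paths through each node, in $O(nJ)$ operations. This yields both the normalizing constant of $w_{t}$ and the numbers $\sum_{h}w_{t}(h)h(s)$ for all $s$. The function $\psi_{t}$ is then stored as a vector of coefficients on $\mathcal{G}$ together with a table on $\Gamma$.

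\subsection{The Exponent $3/2$}\label{a:exponent}

The example below uses equally spaced points and sign tests, as does the lower bound of Lu, Noarov, and Roth (2026).

\begin{proposition}\label{p:exponent}
Let $R=2k$, $s_{i}=i/R$, and $m_{i}=1/R$. For every random binning $\mathcal{B}$ with at most $k$ bins there is $f\in\{-1,1\}^{R}$ such that
\[
\E\bigl[\Delta_{\mathcal{B}}(f)^{2}\bigr]\geq\frac{1}{32k^{3}}.
\]
\end{proposition}

\begin{proof}
A bin $I$ with $r$ points has
\[
\sum_{i\in I}(s_{i}-\bar{s}_{I})^{2}\geq\frac{r^{3}-r}{12R^{2}}\geq\frac{r-1}{2R^{2}}.
\]
The sum of the left-hand side over all bins is thus at least $(R-k)/(2R^{2})=1/(4R)$. Let $f$ be uniform on $\{-1,1\}^{R}$ and independent of $\mathcal{B}$. Given $\mathcal{B}$, the mean of $\Delta_{\mathcal{B}}(f)^{2}$ is that sum divided by $R^{2}$, and so it is at least $1/(4R^{3})=1/(32k^{3})$. Some fixed $f$ attains at least the overall mean.
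\end{proof}

\section*{References}
\addcontentsline{toc}{section}{References}
\begin{list}{}{\setlength{\leftmargin}{1.8em}\setlength{\itemindent}{-1.8em}\setlength{\itemsep}{0pt}}

\item Ayer, M., H. D. Brunk, G. M. Ewing, W. T. Reid, and E. Silverman (1955), ``An Empirical Distribution Function for Sampling with Incomplete Information,'' \emph{Annals of Mathematical Statistics} 26, 641--647.

\item Bellare, M. and J. Rompel (1994), ``Randomness-Efficient Oblivious Sampling,'' in \emph{35th IEEE Symposium on Foundations of Computer Science}, 276--287.

\item Casacuberta, S., P. Gopalan, V. Kanade, and O. Reingold (2025), ``How Global Calibration Strengthens Multiaccuracy,'' in \emph{66th IEEE Symposium on Foundations of Computer Science}.

\item Cesa-Bianchi, N. and G. Lugosi (2006), \emph{Prediction, Learning, and Games}, Cambridge University Press.

\item Collina, N., J. Lu, G. Noarov, and A. Roth (2026), ``The Sample Complexity of Multicalibration,'' \texttt{arXiv:2604.21923}.

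\item Foster, D. P. (1999), ``A Proof of Calibration via Blackwell's Approachability Theorem,'' \emph{Games and Economic Behavior} 29, 73--78.

\item Foster, D. P. and S. Hart (2021), ``Forecast Hedging and Calibration,'' \emph{Journal of Political Economy} 129, 3447--3490.

\item Foster, D. P. and S. Hart (2023), ``\,`Calibeating': Beating Forecasters at Their Own Game,'' \emph{Theoretical Economics} 18, 1441--1474.

\item Gopalan, P., L. Hu, M. P. Kim, O. Reingold, and U. Wieder (2023), ``Loss Minimization through the Lens of Outcome Indistinguishability,'' in \emph{14th Innovations in Theoretical Computer Science Conference}.

\item H\'ebert-Johnson, \'U., M. P. Kim, O. Reingold, and G. N. Rothblum (2018), ``Multicalibration: Calibration for the (Computationally-Identifiable) Masses,'' in \emph{35th International Conference on Machine Learning}, 1939--1948.

\item Herbster, M. and M. K. Warmuth (1998), ``Tracking the Best Expert,'' \emph{Machine Learning} 32, 151--178.

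\item Kim, M. P., A. Ghorbani, and J. Zou (2019), ``Multiaccuracy: Black-Box Post-Processing for Fairness in Classification,'' in \emph{AAAI/ACM Conference on AI, Ethics, and Society}, 247--254.

\item Lu, J., G. Noarov, and A. Roth (2026), ``Calibrated Multiaccuracy: Deterministic and Randomized Sample Complexity,'' \texttt{arXiv:2611.03305}.

\item Noarov, G. and A. Roth (2026), ``Optimal Deterministic Multicalibration and Omniprediction,'' \texttt{arXiv:2606.20557}.

\item von Neumann, J. (1928), ``Zur Theorie der Gesellschaftsspiele,'' \emph{Mathematische Annalen} 100, 295--320.

\end{list}

\end{document}
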